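\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{{\mathrm T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bve}{\bm\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A direct proof of the limit theorem for profile least squares
in partially linear single-index models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
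\maketitle

\begin{abstract}
For partially linear single-index models, we give an elementary proof that the
profile least-squares estimator of Liang, Liu, Li and Tsai (2010) is consistent,
asymptotically normal and semiparametrically efficient. One quadratic expansion
of the criterion, valid on the whole parameter space, gives consistency, the
root-$n$ rate and the limit law together. It follows from bounds on the entries
of the smoother matrix and the inequalities of Bernstein and Chebyshev, and it
covers the full original range of bandwidths and moments without trimming. We
also correct the original statement, whose information matrix is always
singular, and make its implicit assumptions explicit. The oracle property of the
SCAD estimator is a short consequence.
\end{abstract}

\section{Introduction}\label{sec:intro}

The partially linear single-index model
$E(Y|Z,X)=\eta(Z^\T\alpha)+X^\T\beta$ of Carroll et al.\ (1997) lets one group
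of covariates act linearly and another act through an unknown function of one
linear combination. It contains both the partially linear model [Speckman (1988)]
and the single-index model [Ichimura (1993); H\"ardle, Hall and Ichimura (1993)].
Its coefficients can be estimated by backfitting [Carroll et al.\ (1997)], by
minimum average variance estimation [Xia and H\"ardle (2006)], or by minimizing
the residual sum of squares left after local linear smoothing. The last method is
the profile least-squares approach of Liang, Liu, Li and Tsai (2010), hereafter
LLLT. Their Theorem~1, on which their selection and testing results rest, states
that the estimator is consistent, asymptotically normal and efficient.

Existing proofs of such theorems proceed in stages and study the estimated link
function in detail. LLLT omit the proof of root-$n$ consistency, referring to the
arguments of Ichimura (1993). They then verify the conditions of a general lemma
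of Newey (1994), using uniform rates for four kernel estimators in the manner of
Mack and Silverman (1982). Another route for single-index criteria uses trimming
and maximal inequalities for $U$-processes [Sherman (1994); Delecroix, Hristache
and Patilea (2006)]. Cui, Guo and Zhang (2024) treat a penalized version of the
LLLT estimator in high dimensions. They assume eight moments, an index density
bounded away from zero and a bandwidth with $nh^4/\log^2n\to\infty$.

We work with the smoother matrix instead, as Speckman (1988) did for a known
index. The criterion is exactly a quadratic in the parameter error, with
coefficients that depend on $\alpha$. Each differentiation in $\alpha$ costs at
most a factor $1/h$, and this crude rule controls the Taylor remainders on the
whole parameter space. Cancellation is needed only at the true parameter. There
we split $Z$ into its conditional mean given the index and a residual. The first
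part moves neighboring indices almost equally, so the factor $1/h$ is not lost.
The second part is centered, so a variance bound suffices. Consequently, we need
no preliminary consistency or rate theorem, no uniform rate for the estimated
link or its derivative, no expansion of the smoothing bias and no $U$-process
theory. The same splitting of a score appears in Xu et al.\ (2026), who analyze
a residual likelihood estimator locally, under a Gaussian design. The passage
from a quadratic expansion to a limit law is classical [e.g., Sherman (1994)].

The theorem of LLLT needs repair before it can be proved in a nonvacuous form,
because its nonsingularity condition is never satisfied. We retain their
estimator, kernels, moment condition and bandwidths. We also state three
assumptions that their argument relies on but their list omits: identifiability,
smoothness of two conditional means, and a condition that keeps the smoothing
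windows occupied. Section~\ref{sec:prof} gives the results and compares the
assumptions. Section~\ref{sec:disc} contains a short discussion, and the proofs
are in the Appendix.

\section{Profile least-squares procedure}\label{sec:prof}

Let $(Y_i,Z_i,X_i)$, $i=1,\dots,n$, be independent copies of $(Y,Z,X)$, where
\begin{equation}\label{eq:model}
Y=\eta(Z^\T\alpha_0)+X^\T\beta_0+\ve .
\end{equation}
Here $Z\in\mathbb R^p$, $X\in\mathbb R^q$, and $\ve$ is independent of $(Z,X)$
with mean zero and variance $\sigma^2>0$. The vector $\alpha_0$ has unit length
and a positive first coordinate. We write $\zeta=(\alpha^\T,\beta^\T)^\T$,
$\Lambda_0=Z^\T\alpha_0$ and $|\cdot|$ for the Euclidean norm. Boldface denotes
the $n$ sample values of a variable, stacked as rows.

\subsection{Profile least-squares estimator}\label{sec:plse}

Take a kernel $K$ and a bandwidth $h$. For a given $\alpha$, put
$u_i=Z_i^\T\alpha$, $t_{ij}=(u_j-u_i)/h$ and $x(t)=(1,t)^\T$. The local linear
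smoother at the design points is the matrix $S=S(\alpha)$ defined by
\begin{equation}\label{eq:S}
S_{ij}=(1,0)M_i^{-1}x(t_{ij})K(t_{ij}),\qquad
M_i=\sum_{j=1}^nK(t_{ij})x(t_{ij})x(t_{ij})^\T .
\end{equation}
With $R=I-S$, the criterion of LLLT is
\[
Q(\zeta)=|R(\alpha)(\bY-\bX\beta)|^2 .
\]
Let $\cA\subset\mathbb R^p$ be open, bounded and convex. The parameter space
$\Theta$ is a compact set of points $\zeta$ with $\alpha\in\cA$, $|\alpha|=1$ and
$\alpha_1>0$, and it contains every $\zeta$ near $\zeta_0$ with $|\alpha|=1$.
The estimator $\hat\zeta$ is any measurable minimizer of $Q$ over $\Theta$.

Let $m_z(u)=E(Z|\Lambda_0=u)$ and $m_x(u)=E(X|\Lambda_0=u)$, and define
\[
W=\begin{pmatrix}\eta'(\Lambda_0)\{Z-m_z(\Lambda_0)\}\\
X-m_x(\Lambda_0)\end{pmatrix},\qquad
D=E(WW^\T),\qquad \cT=\{\zeta:\alpha^\T\alpha_0=0\}.
\]
Thus $\cT$ is the tangent space of $\Theta$ at $\zeta_0$. Denote the support of
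$Z^\T\alpha$ by $\cU_\alpha$, and put $p_\alpha(u,r)=P(|Z^\T\alpha-u|\le r)$.
We use the following conditions, of which the first six are numbered as in LLLT.
\begin{enumerate}
\item[(i)] For $\zeta\in\Theta\setminus\{\zeta_0\}$, the variable
$\eta(\Lambda_0)+X^\T(\beta_0-\beta)$ is not almost surely a function of
$Z^\T\alpha$.
\item[(ii)] The third derivative of $\eta$ is Lipschitz on bounded intervals.
The index $Z^\T\alpha$ has a density $f_\alpha$ whose total variation on
$\mathbb R$ is bounded uniformly in $\alpha\in\cA$.
\item[(iii)] $E|\ve|^{m_1}<\infty$ for some $m_1\ge3$, and $E|X|^2<\infty$.
\item[(iv)] $K$ is positive on $(-1,1)$, vanishes elsewhere and has a Lipschitz
second derivative.
\item[(v)] $nh^{3+3/(m_1-1)}\to\infty$ and $nh^8\to0$.
\item[(vi)] $D$ is positive-definite on $\cT$.
\item[(vii)] $m_z$ and $m_x$ have Lipschitz derivatives on $\cU_{\alpha_0}$.
\item[(viii)] $Z$ is bounded and each $\cU_\alpha$ is an interval. There is a
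constant $C$ such that, for all $\alpha\in\cA$, $u\in\cU_\alpha$, $r>0$ and all
large $n$,
\[
p_\alpha(u,2r)\le Cp_\alpha(u,r),\qquad
np_\alpha(u,h)\ge n^{1/m_1}\log^2n .
\]
\end{enumerate}
Let $D^+$ be the Moore--Penrose inverse of $D$. Let $\cP$ be the model that
requires only that $E(Y|Z,X)=\eta(Z^\T\alpha)+X^\T\beta$ for some
$\zeta\in\Theta$ and some differentiable $\eta$.

\begin{theorem}\label{th:main}
Under conditions \textup{(i)--(viii)}, $Q$ is defined and continuous on $\Theta$
with probability tending to one, and
\begin{equation}\label{eq:linear}
\sqrt n(\hat\zeta-\zeta_0)=D^+\frac1{\sqrt n}\sum_{i=1}^nW_i\ve_i+o_p(1).
\end{equation}
Hence $\hat\zeta$ is consistent and
$\sqrt n(\hat\zeta-\zeta_0)\to N(0,\sigma^2D^+)$ in distribution. Moreover,
$\hat\zeta$ is semiparametrically efficient in $\cP$ at the law
\eqref{eq:model}: it is regular, and every regular estimator has asymptotic
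covariance at least $\sigma^2D^+$.
\end{theorem}

\begin{remark}\label{re:compare}
Conditions (ii)--(v) ask no more than their counterparts in LLLT. The others
differ as follows. Since $\alpha_0^\T\{Z-m_z(\Lambda_0)\}=0$, we have $W\in\cT$.
The inverse $D^{-1}$ in LLLT therefore does not exist, and their condition (vi)
cannot hold. Restricting to $\cT$ and using $D^+$ is the usual remedy [e.g.,
Chen et al.\ (2015)]. Condition (i) says that $\zeta_0$ is identified, which
consistency requires. It does not follow from $\eta$ being nonconstant: if
$X=\eta(\Lambda_0)-(Z^\T\alpha)^2$, then $(\alpha,\beta_0+1)$ with the link
$u^2$ gives the same regression function. Conditions (vii) and (viii) stand for
what LLLT use in their display (A.3). That display asserts that the local linear
estimators of $\eta$, $m_z$ and $m_x$ have error $o_p(n^{-1/4})$ on the entire
support, for bandwidths as large as $o(n^{-1/8})$. This presupposes a bias of
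order $h^2$ and enough data in every window.
\end{remark}

\begin{remark}\label{re:window}
Some condition like (viii) is needed even to define $Q$. Suppose that
$\Lambda_0$ is normal, or that its density vanishes like a power $k-1$ of the
distance to its upper endpoint and $nh^k\to0$. The gap between the two largest
indices is then of order $(\log n)^{-1/2}$ or $n^{-1/k}$, so it exceeds $h$ with
probability tending to one. The matrix $M_i$ at the largest index is singular,
and formula (2.3) of LLLT reads $0/0$. For such power laws, the bound on
$np_\alpha(u,h)$ in (viii) is thus within the factor $n^{1/m_1}\log^2n$ of being
necessary.

Given (ii) and (v), condition (viii) holds under the customary assumption that
$Z$ is bounded and the $f_\alpha$ are uniformly bounded away from zero on
interval supports. It also allows vanishing densities. If $Z$ is uniform on a
convex body, contracting the body toward one of its points shows that
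$p_\alpha(u,2r)\le2^pp_\alpha(u,r)$ and $p_\alpha(u,h)\ge ch^p$. Hence (viii)
holds when $n^{1-1/m_1}h^p/\log^2n\to\infty$. Doubling conditions on the design
are also used by Schmidt-Hieber and Zamolodtchikov (2022).
\end{remark}

\begin{remark}\label{re:eff}
The space $\{\ve g(Z,X):E(g|\Lambda_0)=0\}$ onto which LLLT project the score is
the orthogonal complement of the nuisance tangent space of $\cP$, so $\cP$ is
the model to which their efficiency claim refers; see also Ma and Zhu (2013).
If the independence of a non-Gaussian $\ve$ is imposed as a further restriction,
least squares can be improved upon [see Xu et al.\ (2026)].
\end{remark}

We next describe the identity behind the proof. Put $\delta=\zeta-\zeta_0$ and
\[
G_\alpha=\begin{pmatrix}
Z\int_0^1\eta'\{\Lambda_0+sZ^\T(\alpha-\alpha_0)\}\,ds\\ X\end{pmatrix},
\qquad b=R\,\eta(\bZ\alpha),\qquad e=R\bve+b .
\]
Then $\bY-\bX\beta=\eta(\bZ\alpha)+\bve-\bG_\alpha\delta$. Hence, exactly,
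\begin{equation}\label{eq:exact}
Q(\zeta)=F(\alpha)-2\delta^\T L(\alpha)+\delta^\T H(\alpha)\delta,
\end{equation}
where $F=|e|^2$, $L=\bG_\alpha^\T R^\T e$ and
$H=\bG_\alpha^\T R^\T R\,\bG_\alpha$. Let $\partial$ denote differentiation in a
coordinate of $\alpha$, and let
$D(\alpha)=E\{\Cov(G_\alpha|Z^\T\alpha)\}$, so that $D(\alpha_0)=D$.
The Appendix proves the three estimates
\begin{align}
&\partial^2F=o_p(n),\qquad \partial L=o_p(n)
 &&\text{uniformly on }\cA,\label{eq:I}\\
&\partial F(\alpha_0)=o_p(\sqrt n),\qquad
 L(\alpha_0)=\bW^\T\bve+o_p(\sqrt n),\label{eq:II}\\
&H(\alpha)=nD(\alpha)+o_p(n)
 &&\text{uniformly on compact subsets of }\cA.\label{eq:III}
\end{align}
By Taylor's formula, they give, uniformly over all of $\Theta$,
\begin{equation}\label{eq:exp}
Q(\zeta)-Q(\zeta_0)=-2\delta^\T\bW^\T\bve+n\delta^\T D(\alpha)\delta
+o_p(1)\bigl(\sqrt n|\delta|+n|\delta|^2\bigr).
\end{equation}
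The estimator can then be analyzed as in linear regression.

\subsection{Penalized profile least-squares estimator}\label{sec:pen}

The same estimates give the oracle property in Theorem~2 of LLLT. Let
$\pi_\lambda$ be the SCAD penalty of Fan and Li (2001). It is nondecreasing,
equals $\lambda t$ on $[0,\lambda]$ and equals $(a+1)\lambda^2/2$ on
$[a\lambda,\infty)$, where $a=3.7$. Let $\check\zeta$ minimize
$Q(\zeta)/2+n\sum_j\pi_{\lambda_j}(|\zeta_j|)$ over $\Theta$, and put
$J=\{j:\zeta_{0j}\ne0\}$.

\begin{theorem}\label{th:scad}
Assume \textup{(i)--(viii)}, and let $\lambda_j\to0$ and
$\sqrt n\lambda_j\to\infty$ for all $j$. Then, with probability tending to one,
$\check\zeta_j=0$ for all $j\notin J$. Furthermore,
$\sqrt n(\check\zeta_J-\zeta_{0J})\to N\{0,\sigma^2(D_{JJ})^+\}$ in
distribution.
\end{theorem}

\section{Discussion}\label{sec:disc}

The proof explains both ends of the bandwidth range. The noise absorbed by the
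smoother changes the criterion by $O_p(n^{1/m_1}/h)$. After two differentiations
this is $o_p(n)$ when $n^{1-1/m_1}h^3\to\infty$, which is the first half of (v).
The squared bias contributes $O(nh^4)$ to the score, and this is $o(\sqrt n)$
when $nh^8\to0$. The logarithmic factor in the bandwidth condition of LLLT and
their moment conditions on $K$ are not needed. We do not treat designs that
violate (viii), such as Gaussian $Z$. For that design the criterion must first
be modified, for example by trimming or a ridge, and the result is a different
estimator.

\appendix
\section*{Appendix: Proofs of theorems}
\setcounter{section}{1}
\setcounter{equation}{0}

Put $B=n^{1/m_1}$ and $\ell=\log n$. Condition (v) can be written as
\begin{equation}\label{eq:rates}
Bh^{-3}=o(n),\qquad nh^4=o(\sqrt n).
\end{equation}
Write $j\sim i$ if $|u_j-u_i|\le h$, and let $\nu_i=np_\alpha(u_i,h)$, so that
$\nu_i\ge B\ell^2$. The constants $c,C>0$ do not depend on $n$, $i$, $j$ or
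$\alpha$. A function of $\alpha$ is \emph{polynomially Lipschitz} if its
Lipschitz constant on $\cA$ is at most $n^C$.

We use Bernstein's inequality in its martingale form [Freedman (1975)]. If
martingale differences are bounded by a constant $a$ and their conditional
variances sum to at most a constant $v$, then their sum exceeds $x$ in absolute
value with probability at most $2\exp[-x^2/\{2(v+ax)\}]$. For each fixed
$\kappa$, the sum is therefore $O(\sqrt{v\ell}+a\ell)$ outside an event of
probability $n^{-\kappa}$. Such bounds hold simultaneously for polynomially many
sums, with probability tending to one.

\subsection{Three lemmas}

\begin{lemma}\label{le:window}
Let $k$ be Lipschitz and zero outside $[-2,2]$, and let $V$ be a bounded
function of $(Z,X)$. Uniformly in $\alpha\in\cA$ and $u\in\cU_\alpha$,
\begin{equation}\label{eq:lln}
\sum_{j}k\Bigl(\frac{Z_j^\T\alpha-u}h\Bigr)V_j
=nE\Bigl\{k\Bigl(\frac{Z^\T\alpha-u}h\Bigr)V\Bigr\}+o_p\{np_\alpha(u,h)\}.
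\end{equation}
Moreover, with probability tending to one, for all $\alpha\in\cA$ and all $i$,
\begin{equation}\label{eq:good}
M_i\succeq c\nu_iI,\qquad \#\{j:j\sim i\}\le C\nu_i .
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu=np_\alpha(u,h)\ge\ell^2$. By doubling, the sum in \eqref{eq:lln} has
variance at most $C\nu$. On an $n^{-2}$-net of the pairs $(\alpha,u)$, it
therefore deviates from its mean by $O(\sqrt{\nu\ell}+\ell)=o(\nu)$. Moving to
the nearest net point changes the sum and its mean by $O\{1/(nh)\}$, and changes
$\nu$ by a bounded factor. This proves \eqref{eq:lln}.

The count in \eqref{eq:good} follows by taking $V=1$ and $k\ge1_{[-1,1]}$. By
(ii), the densities are uniformly bounded, so $\cU_\alpha$ has length at least
$c$ and contains one of the points $u\pm h/2$. By doubling, the intervals of
radius $h/8$ around this point and around $u$ each have probability at least
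$cp_\alpha(u,h)$. In the variable $t=(Z^\T\alpha-u)/h$, these intervals are a
distance $1/4$ apart and $K\ge c$ on both. For a unit vector $w$, the affine
function $w^\T x(t)$ is at least $c$ in absolute value throughout one of them.
Hence $nE\{K(t)x(t)x(t)^\T\}\succeq c\nu I$, and \eqref{eq:lln} gives the bound
on $M_i$.
\end{proof}

From now on we work on the event \eqref{eq:good}. Doubling gives
$\nu_j\le C\nu_i$ for $j\sim i$. If an interval of length $h$ contains $N$ of
the $u_i$, then $\nu_i\ge N/C$ for each of them. Thus
\begin{equation}\label{eq:sum}
\sum_{i:|u_i-u|\le h}\nu_i^{-1}\le C\quad\text{for every real }u,
\qquad \sum_i\nu_i^{-1}\le C/h .
\end{equation}
Call an $n\times n$ matrix $A(\alpha)$, determined by the covariates,
\emph{tame} if its entries are polynomially Lipschitz and, for all $\alpha$
and $i$,
\[
\max_j(|A_{ij}|+|A_{ji}|)\le C/\nu_i,\qquad \sum_j(|A_{ij}|+|A_{ji}|)\le C .
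\]
Sums, transposes and products of tame matrices are tame. A tame matrix has
bounded row and column sums, and hence bounded operator norm. Let
$T=S^\T S-S-S^\T$, so that $R^\T R=I+T$.

\begin{lemma}\label{le:tame}
For $k=0,1,2$, the matrices $h^k\partial^kS$ and $h^k\partial^kT$ are tame.
The entries of $\partial^kb$ and $\partial^k(R^\T b)$ are $O(h^{2-k})$ and
polynomially Lipschitz.
\end{lemma}

\begin{proof}
Each $t_{ij}$ is linear in $\alpha$ with slope $O(1/h)$. By \eqref{eq:good},
$|\partial^kM_i|\le Ch^{-k}\nu_i$ and $|\partial^kM_i^{-1}|\le Ch^{-k}/\nu_i$.
Therefore
\[
|\partial^kS_{ij}|\le Ch^{-k}\nu_i^{-1}1(j\sim i).
\]
The smoother reproduces affine functions of the index, so
\begin{equation}\label{eq:bias}
b_i=-\sum_jS_{ij}\rho_{ij},\qquad
\rho_{ij}=\eta(u_j)-\eta(u_i)-\eta'(u_i)(u_j-u_i),
\end{equation}
and $|\partial^k\rho_{ij}|\le Ch^{2-k}$ for $j\sim i$. The stated bounds follow
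from the product rule. The Lipschitz claims hold because $K''$ and $\eta'''$ are
Lipschitz and $|M_i^{-1}|\le C$.
\end{proof}

\begin{lemma}\label{le:noise}
Let $A(\alpha)$ be tame. Let $a(\alpha)$ be an $n$-vector, determined by the
covariates, with bounded and polynomially Lipschitz entries. Uniformly on $\cA$,
\[
a^\T\bve=o_p(n),\qquad \bve^\T A\bve=O_p(B/h)=o_p(nh^2).
\]
\end{lemma}

\begin{proof}
Condition on the covariates and put $\xi_i=\ve_i1(|\ve_i|\le B)$. By (iii),
$\xi=\bve$ with probability tending to one, $|E\xi_i|\le CB/n$ and
$E\xi_i^4\le CB$. It suffices to bound $a^\T\xi$ and $\xi^\T A\xi$ on a fine net
of polynomial size. We may thus fix $\alpha$ and discard events of probability
$O(n^{-\kappa})$. If $c_i$ is a function of $\xi_1,\dots,\xi_{i-1}$ with
$|c_i|\le\bar c_i$ for constants $\bar c_i$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\Bigl|\sum_ic_i\xi_i\Bigr|\le C\bigl(\ell^{1/2}|\bar c|+B\ell\max_i\bar c_i\bigr),
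\end{equation}
where the last term also absorbs the contribution of $E\xi_i$. Taking $c_i=a_i$
proves the first claim. Next write
\[
\xi^\T A\xi=\sum_ic_i\xi_i+\sum_iA_{ii}\xi_i^2,\qquad
c_i=\sum_{j<i}(A_{ij}+A_{ji})\xi_j .
\]
Since $\nu_i\ge B\ell^2$, inequality \eqref{eq:bern} shows that
\[
|c_i|\le C(\sqrt{\ell/\nu_i}+B\ell/\nu_i)\le C\sqrt{B/\nu_i}=:\bar c_i .
\]
Apply \eqref{eq:bern} again, with coefficients $c_i1(|c_i|\le\bar c_i)$. As
$|\bar c|^2\le CB/h$ and $\bar c_i\le C/\ell$, the first sum is
$O(\sqrt{\ell B/h}+B)$. The second sum has mean $O(1/h)$, variance $O(B/h)$ and
independent terms bounded by $CB/\ell^2$. It therefore deviates from its mean by
$O(\sqrt{\ell B/h}+B)$ as well. All these quantities are $O(B/h)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Steps I--III establish \eqref{eq:I}--\eqref{eq:III}. Step IV deduces
\eqref{eq:linear}, and Step V proves efficiency.

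\medskip
\noindent\textit{Step I: The remainders.}
With $y=T\bve+R^\T b$, we have
\begin{equation}\label{eq:FL}
F=|\bve|^2+\bve^\T T\bve+2\bve^\T R^\T b+|b|^2,\qquad
L=\bG_\alpha^\T\bve+\bG_\alpha^\T y .
\end{equation}
By Lemmas \ref{le:tame} and \ref{le:noise}, the second derivatives of the last
three terms of $F$ are $h^{-2}o_p(nh^2)$, $o_p(n)$ and $O(nh^2)$. The entries of
$\partial\bG_\alpha$ are bounded and Lipschitz, so
$(\partial\bG_\alpha)^\T\bve=o_p(n)$. Lemma~\ref{le:noise}, applied to $T^\T T$
and $h^2(\partial T)^\T\partial T$, gives $|y|+|\partial y|=o_p(\sqrt n)$. Since
$|\bG_\alpha|+|\partial\bG_\alpha|=O_p(\sqrt n)$, this proves \eqref{eq:I}.

\medskip
\noindent\textit{Step II: The score at the true parameter.}
Throughout this step $\alpha=\alpha_0$ and $u=\bZ\alpha_0$. We use
\eqref{eq:good} only at $\alpha_0$, where it is an event determined by $u$. The
bounds of Lemma~\ref{le:tame} at $\alpha_0$ hold on this event.

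Write $G_{\alpha_0}=W+\mu(\Lambda_0)$, where $\mu=(\eta'm_z^\T,m_x^\T)^\T$. By
(vii) and the argument for \eqref{eq:bias}, $R\bm\mu$ has entries $O(h^2)$. Now
\[
L(\alpha_0)=\bW^\T\bve+\bW^\T y+(R\bm\mu)^\T R\bve+(R\bm\mu)^\T b .
\]
Given $(u,\bve)$, the $W_i$ are independent and centered, and $y$ is fixed.
Also $E(y_i^2|u)\le C(\nu_i^{-1}+h^4)=o(1)$. Hence
\[
E(|\bW^\T y|^2\,|\,u)\le o(1)\sum_iE(|W_i|^2\,|\,u_i)=o_p(n).
\]
The third term is centered with conditional variance $O(nh^4)$, and the fourth
is $O(nh^4)=o(\sqrt n)$. This proves the second half of \eqref{eq:II}.

To treat $\partial F(\alpha_0)$, differentiate \eqref{eq:FL} and condition on the
covariates. The term $\bve^\T\partial(R^\T b)$ is centered with variance
$O(nh^2)$. By tameness and \eqref{eq:sum}, $\sum_{i,j}(\partial T_{ij})^2\le
Ch^{-3}$. The off-diagonal part of $\bve^\T(\partial T)\bve$ is thus centered
with variance $O(h^{-3})$. Its diagonal part, with $\xi$ in place of $\bve$, has
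variance $O(Bh^{-3})=o(n)$. Consequently,
\[
\partial F(\alpha_0)=\partial\Psi+o_p(\sqrt n),\qquad
\Psi=E(\xi_1^2)\tr T+|b|^2 .
\]

The quantity $\Psi$ depends on $\alpha$ only through $u\in\mathbb R^n$. Let a dot
denote the derivative with respect to $u$ in a direction $v\in\mathbb R^n$, and
put
\[
d_i=\frac1{h\nu_i}\sum_{j\sim i}|v_j-v_i| .
\]
Since $\dot t_{ij}=(v_j-v_i)/h$, we have $|\dot M_i|\le C\nu_id_i$ and
\[
|\dot S_{ij}|\le C\nu_i^{-1}(d_i+|v_j-v_i|/h)1(j\sim i).
\]
In particular, $\sum_j|\dot S_{ij}|\le Cd_i$ and $|\dot S_{ii}|\le Cd_i/\nu_i$.
Furthermore,
\[
\dot\rho_{ij}=\{\eta'(u_j)-\eta'(u_i)\}(v_j-v_i)
+\{\eta'(u_j)-\eta'(u_i)-\eta''(u_i)(u_j-u_i)\}v_i ,
\]
so $|\dot b_i|\le Ch^2(d_i+|v_i|)$ by \eqref{eq:bias}. Because
$\tr T=\sum_i(\sum_jS_{ij}^2-2S_{ii})$, we obtain the key inequality
\begin{equation}\label{eq:key}
|v^\T\nabla_u\Psi|\le C\sum_i(\nu_i^{-1}+h^4)(d_i+|v_i|).
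\end{equation}

The derivative $\partial\Psi$ equals $v^\T\nabla_u\Psi$ with $v$ a column of
$\bZ$. Split this column according to
$Z_i=m_z(u_i)+\{Z_i-m_z(u_i)\}$. For the first part, $d_i+|v_i|\le C$ because
$m_z$ is Lipschitz. By \eqref{eq:key}, this part contributes
$O(h^{-1}+nh^4)=o(\sqrt n)$. Given $u$, the second part has bounded, independent
and centered entries, so its contribution has variance at most
$C|\nabla_u\Psi|^2$. For every $v$ we have $|d|\le C|v|/h$, since the matrix with
entries $1(j\sim i)/\nu_i$ has bounded row and column sums. Hence
\eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
|\nabla_u\Psi|^2\le Ch^{-2}\sum_i(\nu_i^{-2}+h^8)\le C(h^{-3}+nh^6)=o(n).
\]
This completes the proof of \eqref{eq:II}.

\medskip
\noindent\textit{Step III: The quadratic term.}
We prove \eqref{eq:III} together with the continuity of $D(\alpha)$. The norm of
$R$ is bounded and $|G_\alpha-G_{\alpha'}|\le C|\alpha-\alpha'|$. By
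polarization and a finite net in $\alpha$, it is enough to consider one
square-integrable scalar function $V$ of $(Z,X)$. We must show that
$D_V(\alpha)=E\{\Var(V|Z^\T\alpha)\}$ is continuous, and that
$n^{-1}|R(\alpha)\bV|^2\to D_V(\alpha)$ in probability, uniformly on compact
subsets of $\cA$.

For continuity, consider $E\{E(V|Z^\T\alpha)^2\}=EV^2-D_V(\alpha)$. We may
replace $V$ by $E(V|Z)$ and then, by approximation in $L^2$, by a trigonometric
polynomial in $Z$. Let $g_\alpha(u)=E(V|Z^\T\alpha=u)f_\alpha(u)$. Its Fourier
transform at $s$ is a finite linear combination of values
$\chi(\omega+s\alpha)$, where $\chi$ is the characteristic function of $Z$. For
large $|s|$ we have $\alpha+\omega/s\in\cA$, so (ii) gives
$|\chi(\omega+s\alpha)|\le C/|s|$, locally uniformly in $\alpha$. By dominated
convergence and Plancherel's theorem, $\alpha\mapsto g_\alpha$ is continuous in
$L^2(\mathbb R)$. It is also continuous in $L^1(\mathbb R)$, as the supports are
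uniformly bounded. The same holds for $f_\alpha$. Continuity now follows from
\[
E\{E(V|Z^\T\alpha)^2\}=\sup_{|\psi|\le\|V\|_\infty}
\int(2\psi g_\alpha-\psi^2f_\alpha).
\]

For convergence, fix $\alpha^*\in\cA$ and $\gamma>0$. Truncating $V$ and
approximating the conditional mean of the truncation, we can write
\[
V=\phi(Z^\T\alpha^*)+V_1+V_2,
\]
where $\phi$ is Lipschitz, $V_1$ is bounded with $E(V_1|Z^\T\alpha^*)=0$, and
$EV_2^2\le\gamma^2$. Then $(EV_1^2)^{1/2}$ is within $\gamma$ of
$D_V(\alpha^*)^{1/2}$. Let $|\alpha-\alpha^*|\le r$. The rows of $S$ sum to one,
so $R\phi(\bZ\alpha^*)$ has entries $O(h+r)$. Also
$|R\bV_2|\le C\gamma\sqrt n+o_p(\sqrt n)$. Put
$\psi_\alpha(u)=E(V_1|Z^\T\alpha=u)$. By \eqref{eq:lln}, \eqref{eq:good} and the
Cauchy--Schwarz inequality,
\[
(S\bV_1)_i^2\le\frac{Cn}{\nu_i}\int_{u_i-h}^{u_i+h}\psi_\alpha^2f_\alpha+o_p(1)
\]
uniformly in $i$ and $\alpha$. Summing with \eqref{eq:sum} gives
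$n^{-1}|S\bV_1|^2\le C\{EV_1^2-D_{V_1}(\alpha)\}+o_p(1)$. The expression in
braces is continuous and vanishes at $\alpha^*$. Hence, for small $r$,
$n^{-1/2}|R\bV-\bV_1|\le C\gamma+o_p(1)$, with $C$ independent of $\gamma$. By
the law of large numbers for $V_1^2$,
\[
\sup_{|\alpha-\alpha^*|\le r}
\bigl|n^{-1/2}|R\bV|-D_V(\alpha)^{1/2}\bigr|\le C\gamma+o_p(1).
\]
Finitely many such balls cover a compact set, which proves \eqref{eq:III}.

\medskip
\noindent\textit{Step IV: Consistency and asymptotic normality.}
Steps I--III establish \eqref{eq:exp}. We claim that
\begin{equation}\label{eq:coercive}
\delta^\T D(\alpha)\delta\ge c|\delta|^2\qquad\text{on }\Theta .
\end{equation}
The left-hand side equals
$E[\Var\{\eta(\Lambda_0)+X^\T(\beta_0-\beta)|Z^\T\alpha\}]$. It is continuous,
and by (i) it is positive for $\zeta\ne\zeta_0$. As $\zeta\to\zeta_0$, we have
$D(\alpha)\to D$, and $\delta/|\delta|$ approaches $\cT$ because
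$\alpha_0^\T(\alpha-\alpha_0)=-|\alpha-\alpha_0|^2/2$. Condition (vi) and
compactness now give \eqref{eq:coercive}.

Since $Q(\hat\zeta)\le Q(\zeta_0)$ and $\bW^\T\bve=O_p(\sqrt n)$, it follows
from \eqref{eq:exp} and \eqref{eq:coercive} that
$\hat\delta=\hat\zeta-\zeta_0=O_p(n^{-1/2})$. Let
$\tau_n=D^+\bW^\T\bve/n$. The range of $D$ is $\cT$, so $\tau_n\in\cT$ and
$\bW^\T\bve=nD\tau_n$. For $\delta=O_p(n^{-1/2})$, expansion \eqref{eq:exp}
becomes
\[
Q(\zeta)-Q(\zeta_0)=n(\delta-\tau_n)^\T D(\delta-\tau_n)
-n\tau_n^\T D\tau_n+o_p(1).
\]
Rescaling the $\alpha$-part of $\zeta_0+\tau_n$ to unit length gives a point
$\zeta_0+\tau_n+O_p(1/n)$, which lies in $\Theta$ with probability tending to
one. Comparing $\hat\zeta$ with this point yields
$n(\hat\delta-\tau_n)^\T D(\hat\delta-\tau_n)=o_p(1)$. The component of
$\hat\delta$ orthogonal to $\cT$ is $O_p(1/n)$. Hence
$\hat\delta=\tau_n+o_p(n^{-1/2})$, which is \eqref{eq:linear}. The central limit
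theorem gives the limit law.

\medskip
\noindent\textit{Step V: Efficiency.}
This step follows the standard scheme of van der Vaart (1998, Chapter~25). Let
$P_t\in\cP$ be a path through the true law $P_0$, with parameter
$\zeta_t=\zeta_0+t\tau+o(t)$, where necessarily $\tau\in\cT$. Write
$\ve=Y-\eta(\Lambda_0)-X^\T\beta_0$ and $\Delta_t=E_t(\ve|Z,X)$. Regularity is
understood along all paths with the following properties:
\begin{itemize}
\item $P_t$ is differentiable in quadratic mean at $t=0$, with score $s$, say;
\item $\Delta_t/t\to G_{\alpha_0}^\T\tau+a(\Lambda_0)$ in $P_0$-probability for
some square-integrable $a$;
\item $E_t(\ve^2+\Delta_t^2/t^2)$ is bounded.
\end{itemize}

For bounded $w(Z,X)$ we have $E_t(w\ve)/t=E_t(w\Delta_t/t)$. The right-hand side
tends to $E[w\{G_{\alpha_0}^\T\tau+a(\Lambda_0)\}]$ by uniform integrability.
The left-hand side is the inner product of $(dP_t^{1/2}-dP_0^{1/2})/t$ and
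$w\ve(dP_t^{1/2}+dP_0^{1/2})$. The first factor converges strongly in $L^2$ and
the second weakly, so the limit is $E(w\ve s)$. Thus
$E(\ve s|Z,X)=G_{\alpha_0}^\T\tau+a(\Lambda_0)$. Multiplying by $W$ and taking
expectations gives $E(D^+W\ve s)=D^+D\tau=\tau$. By \eqref{eq:linear} and Le
Cam's third lemma, $\sqrt n(\hat\zeta-\zeta_0)\to N(\tau,\sigma^2D^+)$ under
$P_{1/\sqrt n}$. Hence $\hat\zeta$ is regular.

For the lower bound, take $\tau\in\cT$ and a bounded $\psi$ with $E\psi(\ve)=0$
and $E\{\ve\psi(\ve)\}=1$. Let $\zeta_t$ be $\zeta_0+t\tau$ with its
$\alpha$-part normalized. Take the link $\eta-t\tau^\T\mu$, with $\mu$ extended
to $\mathbb R$ so that its derivative remains Lipschitz. The regression function
then changes by $\Delta_t=t\tau^\T W+O(t^2)$, uniformly in the covariates. Keep
the law of $(Z,X)$ fixed. Where $|\Delta_t|\,\|\psi\|_\infty\le1$, multiply the
conditional law of $\ve$ by $1+\Delta_t\psi(\ve)$; elsewhere, shift it by
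$\Delta_t$. In both cases its mean becomes $\Delta_t$. The second case has
probability $o(t^2)$ because $E|W|^2<\infty$. By dominated convergence, this
path has the three properties above, with score $\tau^\T W\psi(\ve)$.

These scores form a linear space, relative to which the efficient influence
function is $D^+W\psi(\ve)/E\psi^2(\ve)$. The convolution theorem [van der Vaart
(1998), Theorem~25.20] states that the asymptotic covariance of a regular
estimator is at least the covariance of this function, namely
$D^+/E\psi^2(\ve)$. Letting $\psi(\ve)\to\ve/\sigma^2$ in $L^2$ gives the bound
$\sigma^2D^+$. \qed

\subsection{Proof of Theorem \ref{th:scad}}

The penalty at $\zeta_0$ is $o(n)$, so $Q(\check\zeta)\le Q(\zeta_0)+o(n)$. By
\eqref{eq:exp} and \eqref{eq:coercive}, $\check\zeta$ is consistent. With
probability tending to one, the penalties with $j\in J$ then take their maximal
values at both $\check\zeta$ and $\zeta_0$. Hence $Q(\check\zeta)\le Q(\zeta_0)$,
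and $\check\zeta-\zeta_0=O_p(n^{-1/2})$ as in Step~IV.

For sparsity we argue as in Fan and Li (2001). Lemma~\ref{le:tame} gives
$H=O_p(n)$ and $\partial H=O_p(n/h)$. Differentiating \eqref{eq:exact} and using
\eqref{eq:I} and \eqref{eq:II}, we find that $\nabla Q=O_p(\sqrt n)$ uniformly on
balls of radius $O(n^{-1/2})$ around $\zeta_0$. Set the coordinates of
$\check\zeta$ outside $J$ to zero and renormalize $\alpha$. This changes $Q$ by
$O_p(\sqrt n)\sum_{j\notin J}|\check\zeta_j|$. With probability tending to one,
it lowers the penalty by $n\sum_{j\notin J}\lambda_j|\check\zeta_j|$. Since
$\sqrt n\lambda_j\to\infty$, minimality forces $\check\zeta_j=0$ for all
$j\notin J$.

On the submodel in which these coordinates vanish, the penalty is constant near
$\zeta_0$. The comparison in Step~IV therefore applies there, with $W_J$ and
$D_{JJ}$ in place of $W$ and $D$, and gives the limit law. \qed

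\end{document}
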